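# All optimal attacks on the BB84 protocol in any dimension, with a measurement-free optimality criterion on the attacker's Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharyya and Paul [arXiv:1712.04475] characterized the optimal attacks on qubit BB84 through overlaps of the attacker's states, for a two-qubit probe and interactions of a prescribed Schmidt form. We solve the problem for every dimension $d$, every pair of mutually unbiased bases and every probe, with no assumption on the interaction. We determine the exact trade-off between the attacker's Shannon information and the error rate, and give a necessary and sufficient condition on the probe states for attaining it. We then find all attacks that are optimal in both bases. For error rates from $(1-2/d)^2$ upwards, they correspond one-to-one to density matrices with a uniform Margenau–Hill distribution. For qubits they form a segment, whose midpoint is the attack characterized earlier. For two Fourier-conjugate bases the attack is unique exactly when $d$ is odd. We also obtain the larger family that is optimal at lower error rates and, in the first range, all optimal coherent attacks. As a consequence, no optimal cloner of two unbiased bases works without an ancilla when $d\ge3$.

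## I. Introduction

In the BB84 protocol [1], Alice encodes each symbol in one of two *mutually unbiased bases* (MUBs) and sends the carrier to Bob. An eavesdropper, Eve, may couple a probe to the carrier and measure it once the basis is announced. Whatever she learns in one basis causes errors in the other.

For qubits, Fuchs *et al.* [2] found the exact trade-off and an attack that attains it. Acharyya and Paul [3, 4] derived the optimal interactions, and reduced the optimality test to a *necessary and sufficient condition* (NSC) on Eve's states alone. Their analysis takes the joint state in a fixed Schmidt form with real overlaps. This excludes the optimal one-qubit probe of Niu and Griffiths [5], so the full set of optimal attacks was left undetermined.

Less is known for $d\ge3$. Cerf *et al.* [6] proposed a cloning attack on two Fourier-conjugate bases, and Chiribella *et al.* [7] studied the extremal covariant cloners. Caruso *et al.* [8] recovered the information curve of [6] by optimizing over symmetric attacks with a fixed type of measurement. That type of measurement is known not to maximize Shannon information in related protocols [9]. Durt, Fiurášek and Cerf [10] concluded that optimal Fourier-covariant cloning needs an ancilla for $d\ge3$, conditionally on a conjectured form of the optimal cloners.

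*We give an NSC on Eve's states that holds for every dimension, every pair of MUBs and every probe. We solve it in both bases at once, and so obtain every optimal attack.*

Section II sets up the model and states the exact bounds. Section III gives the NSC, and Sec. IV lists the optimal attacks. The proofs are deferred to Sec. V.

## II. Elements of optimal eavesdropping in dimension $d$

### A. Alice's encoding

Alice sends a uniformly random state from the basis $Z=\{|z_j\rangle\}$ or $X=\{|x_k\rangle\}$ of $\mathbb C^d$, where $d\ge2$ and $|\langle x_k|z_j\rangle|^2=1/d$. Let $P_j$ and $Q_k$ be the projectors on these states, and let $\mathcal Z$ and $\mathcal X$ be their linear spans. Put
$$\Delta_Z(K)=\sum_jP_jKP_j,\qquad \Delta_X(K)=\sum_kQ_kKQ_k .$$
Unbiasedness has two consequences. First, $\Delta_X\Delta_Z(K)=\Delta_Z\Delta_X(K)=(\operatorname{tr}K/d)\mathbb 1$. Second, the $d^2$ operators $Q_kP_j$ form a Hilbert–Schmidt orthogonal basis, each with squared norm $1/d$.

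### B. The attack model

A unitary acting on the carrier and a prepared probe defines an isometry $V:\mathbb C^d\to\mathbb C^d\otimes\mathcal H_E$. Expand it as
$$V=\sum_{k,j}Q_kP_j\otimes|e_{kj}\rangle,\qquad |e_{kj}\rangle=\frac{\langle x_k|V|z_j\rangle}{\langle x_k|z_j\rangle}.\tag{1}$$
The $|e_{kj}\rangle$ are the *interaction vectors*. Only their span matters, so $\mathcal H_E$ may be taken finite dimensional.

We identify attacks that differ by an isometry on the probe. By Stinespring's theorem, an attack is then the same as its channel $\mathcal N(\rho)=\operatorname{tr}_EV\rho V^\dagger$. The smallest probe that realizes it has dimension equal to the Kraus rank of $\mathcal N$.

Let $D_Z$ and $D_X$ be Bob's average error rates in the two bases. We assume $0<D_Z,D_X<1-1/d$, which is the range with a nontrivial trade-off.

### C. Functions to be optimized

Let $I_Z$ be Eve's largest Shannon information, in nats, about a symbol sent in $Z$. Let $F^E_Z$ be her largest probability of guessing that symbol. Define $I_X$ and $F_X^E$ likewise. These maxima are attained by finite rank-one measurements [11]. Put
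$$\gamma(D)=\frac1d\Big(\sqrt{1-D}+\sqrt{(d-1)D}\Big)^2,\qquad \iota(D)=\ln d+\gamma\ln\gamma+(1-\gamma)\ln\frac{1-\gamma}{d-1},$$
where $\gamma=\gamma(D)$ in the second formula. With $D_c=(1-2/d)^2$, let
$$I^\star(D)=\begin{cases}\dfrac{d\ln(d-1)}{d-2}\,D,&0\le D<D_c,\\[2mm] \iota(D),&D_c\le D\le1-1/d.\end{cases}\tag{2}$$
For larger $D$, set $I^\star=\ln d$ and $\gamma=1$.

**Theorem 1.** *Every attack satisfies $I_Z\le I^\star(D_X)$ and $F_Z^E\le\gamma(D_X)$, and the same with $X$ and $Z$ exchanged. For every pair of MUBs and every $(D_X,D_Z)$, a single attack attains all four bounds.*

For $d=2$ we have $D_c=0$, and this is the bound of [2]. The curve $\gamma$ is the known cloning trade-off [6, 7].

The function $I^\star$ is also known from other problems. It is the accessible information of an acute quantum pyramid [12, 13], and $\ln d-I^\star$ is the entanglement of formation of an isotropic state [14]. Its initial slope is the constant in the log-Sobolev inequality of the complete graph [15]. What Theorem 1 adds is that $I^\star$ is the exact limit over all attacks, for every pair of MUBs.

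The curve obtained in [6, 8] is $\iota$, which lies strictly below $I^\star$ on $(0,D_c)$. The cloning interaction of [6] remains optimal there, but the probe must be measured differently. The curve $\iota$ meets Bob's information at $D=\frac12(1-1/\sqrt d)$. For $d\ge5$ this value is below $D_c$, so the true crossing occurs at a strictly smaller error rate.

### D. Conventions

An attack is *optimal in $Z$* if it attains the chosen bound, either the one on $I_Z$ or the one on $F_Z^E$. We treat both choices together. For $B\in\{X,Z\}$, set $\hat D_B=\max(D_B,D_c)$ for Shannon information, and $\hat D_B=D_B$ for guessing. Then define
$$t_B=\frac{D_B}{\hat D_B},\quad \nu_B=\sqrt{\frac{(d-1)(1-\hat D_B)}{\hat D_B}},\quad \mu_B=\nu_B-1,\quad u_B=\frac{\nu_B^2+d-1}{d}=\frac{d-1}{d\hat D_B}.$$
Thus $\mu_B>0$, and $t_B=1$ except for Shannon information with $D_B<D_c$. Finally, put
$$\mathcal C_B=\mathrm{id}+\mu_B\Delta_B,\qquad \mathcal C=\mathcal C_X\mathcal C_Z,\qquad C_j=P_j+\frac{\mu_X}{d}\mathbb 1 .$$
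The maps $\mathcal C_X$ and $\mathcal C_Z$ commute and are invertible.

## III. A necessary and sufficient condition for optimality

### A. The condition

Shift the interaction vectors to
$$|w_{kj}\rangle=|e_{kj}\rangle-\Big(1-\frac1{\nu_X}\Big)\frac1d\sum_{i}|e_{ki}\rangle .$$
Let $\Gamma^{jj'}$ be the $d\times d$ matrix with entries $\Gamma^{jj'}_{kk'}=\langle w_{k'j'}|w_{kj}\rangle$.

**Theorem 2.** *The following are equivalent.*

1. *The attack is optimal in $Z$.*
2. *The channel has a Kraus representation in which every operator lies in one of the spaces $\mathcal XC_j$ or, if $t_X<1$, in $\mathcal X$.*
3. *If $t_X=1$, then*
$$\langle w_{k'j'}|w_{kj}\rangle=0\quad\text{for all }k,k'\text{ and all }j\ne j'.\tag{3}$$
*If $t_X<1$, then all $\Gamma^{jj'}$ with $j\neq j'$ equal one matrix $G$, and $0\le G\le\Gamma^{jj}$ for every $j$.*

### B. Explaining the condition

Condition 3 involves only overlaps in $\mathcal H_E$, and no measurement has to be proposed in order to test it. When (3) holds, Eve measures which of the $d$ orthogonal subspaces $\operatorname{span}_k\{w_{kj}\}$ her probe is in. The matrix $G$ describes additional outcomes that tell her nothing.

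For qubits, write $V|a\rangle=|a\rangle|\xi_a\rangle+|\bar a\rangle|\zeta_a\rangle$ with unnormalized vectors, and let $\mathcal D^\pm=(\sqrt{1-D_X}\pm\sqrt{D_X})/\sqrt2$. Since $\Delta_X(K)=(K+\sigma_xK\sigma_x)/2$, Eq. (3) becomes
$$\{\mathcal D^+\xi_0-\mathcal D^-\xi_1,\ \mathcal D^+\zeta_0-\mathcal D^-\zeta_1\}\perp\{\mathcal D^+\xi_1-\mathcal D^-\xi_0,\ \mathcal D^+\zeta_1-\mathcal D^-\zeta_0\}.$$
Suppose, as in [4], that the $\xi$'s are orthogonal to the $\zeta$'s and that the norms do not depend on $a$. The condition then says that the normalized overlaps of $\xi_0,\xi_1$ and of $\zeta_0,\zeta_1$ both equal $1-2D_X$. This is the criterion of [4].

## IV. Deriving all the optimal interactions

From now on, *optimal* means optimal in both bases. Define the real vector space
$$\mathcal K=\{A=A^\dagger:\ \operatorname{Re}\operatorname{tr}(AP_jQ_k)=0\text{ for all }j,k\},\qquad \kappa=\dim\mathcal K .$$
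Call a density matrix $\sigma$ *admissible* if $\sigma\in\mathbb 1/d+\mathcal K$. Equivalently, its Margenau–Hill distribution [16] is uniform:
$$\operatorname{Re}\operatorname{tr}(\sigma P_jQ_k)=1/d^2\quad\text{for all }j,k.\tag{4}$$

### A. The optimal attacks when $t_X=t_Z=1$

This case covers guessing at every error rate, and Shannon information for $D_X,D_Z\ge D_c$. For qubits it covers everything.

Let $B$ denote Bob's system, and split the probe as $E_1E_2$ with $E_1=\mathbb C^d$. On $BE_1$ define
$$O=\frac1{\sqrt{u_Xu_Z}}\Big(\mathbb 1+\mu_X\sum_kQ_k\otimes Q_k+\mu_Z\sum_jP_j\otimes P_j+\frac{\mu_X\mu_Z}{d}\,\mathrm{SWAP}\Big).$$

**Theorem 3.** *Let $t_X=t_Z=1$. The optimal attacks correspond one-to-one to the admissible states $\sigma$ through*
$$V_\sigma|\psi\rangle=O_{BE_1}\,|\Omega\rangle_{BE_2}|\psi\rangle_{E_1},\tag{5}$$
*where $\Omega$ is a purification of $\sigma_B$. The smallest probe for $V_\sigma$ has dimension $d\cdot\operatorname{rank}\sigma$. Eve attains the bounds by measuring $E_1$ in the announced basis.*

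Every optimal attack is therefore a cloning machine with its copy in $E_1$, although no such structure was assumed. The optimal unitaries are exactly the unitary extensions of these isometries.

**Corollary 1 (qubits).** *Let $F_B=1-D_B$ and $\eta_B=1-2D_B$. The optimal attacks on qubit BB84 are exactly the channels that act on Bloch vectors as*
$$(r_x,r_y,r_z)\mapsto\Big(\eta_Xr_x,\ \ \eta_X\eta_Zr_y+4\tau\sqrt{D_XF_XD_ZF_Z},\ \ \eta_Zr_z\Big),\qquad -1\le\tau\le1 .$$

Only for $\tau=0$ is Bob's state diagonal in Alice's basis, as the Schmidt form of [4] requires. That point is the attack of [2]. The endpoints need only a one-qubit probe, and for $D_X=D_Z$ they are the machines of [5]. The corollary shows that nothing lies outside this segment.

**Corollary 2 (uniqueness).** *Let $t_X=t_Z=1$.*

1. *For the Fourier pair of an abelian group of order $d$, $\kappa$ is the number of pairs of an element $s$ and a character $\chi$ with $\chi(s)=-1$. The optimal attack is unique if and only if $d$ is odd. In that case the probe needs dimension $d^2$.*
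2. *If both bases are real, then $\kappa=d(d-1)/2$, and the smallest optimal probe has dimension $d^2/2$.*

A similar dependence on parity occurs for joint measurements of conjugate observables [17].

**Corollary 3 (no ancilla-free cloner).** *Let $d\ge3$ and $t_X=t_Z=1$. For any pair of MUBs, every optimal attack needs a probe of dimension at least $2d$. In particular, every $1\to2$ cloner that maximizes the mean single-copy fidelity on two MUBs needs an ancilla.*

This proves the conclusion of [10] on Fourier-covariant cloning without its conjectural hypothesis, and extends it to all pairs of MUBs.

### B. The optimal attacks at every error rate

If a map $\Theta$ has Kraus operators $T_\lambda$, let $\mathcal C[\Theta]$ be the map with Kraus operators $\mathcal C(T_\lambda)$. This operation conjugates the Choi matrix by $\mathcal C$. It is therefore linear and invertible, and preserves complete positivity and Kraus rank in both directions.

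For a Hermitian matrix $S$, put $p=u_Xu_Z\operatorname{tr}S$ and
$$\begin{aligned}
\alpha_j&=\frac{t_X-p}{u_X\nu_Z^2}-(1-\nu_Z^{-2})\Big(\langle z_j|S|z_j\rangle-\frac{\operatorname{tr}S}d\Big),\\
\beta_k&=\frac{t_Z-p}{u_Z\nu_X^2}-(1-\nu_X^{-2})\Big(\langle x_k|S|x_k\rangle-\frac{\operatorname{tr}S}d\Big),\\
g&=\frac{1-t_X-t_Z+p}{\nu_X^2\nu_Z^2}.
\end{aligned}\tag{6}$$
Let $J$ be the all-ones matrix, and define
$$\Theta_S(\rho)=(\operatorname{tr}\rho)S+\sum_j\alpha_jP_j\rho P_j+\sum_k\beta_kQ_k\rho Q_k+g\rho .\tag{7}$$

**Theorem 4.** *For any error rates, the optimal attacks are exactly the channels $\mathcal C[\Theta_S]$, where $S\in\mathcal Z+\mathcal X+\mathcal K$ is Hermitian and, for all $j,k$,*
$$S+\alpha_jP_j\ge0,\quad S+\beta_kQ_k\ge0,\quad gJ+\operatorname{diag}\alpha\ge0,\quad gJ+\operatorname{diag}\beta\ge0 .\tag{8}$$
*Different $S$ give different attacks. The optimal attacks form a convex set of the following dimension.*

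| Case | Dimension |
|---|---|
| $t_X=t_Z=1$ | $\kappa$ |
| exactly one of $t_X,t_Z$ is below 1 | $\kappa+d-1$ |
| both are below 1 | $\kappa+2d-1$ |

### C. Coherent attacks

Now let one probe interact with $n$ carriers. Let $D_X$ and $D_Z$ be the error rates averaged over the positions. Let $I_Z^{(n)}$ be Eve's largest Shannon information about the whole string when all carriers are sent in $Z$, and define $I_X^{(n)}$ likewise.

**Theorem 5.** *Every such attack satisfies $I_Z^{(n)}\le nI^\star(D_X)$ and $I_X^{(n)}\le nI^\star(D_Z)$. If $D_X,D_Z\ge D_c$, both bounds are attained exactly by the attacks (5) with $O^{\otimes n}$ in place of $O$, where $\sigma$ is any $n$-carrier state such that*
$$\operatorname{tr}\Big[\sigma\bigotimes_{l=1}^n\tfrac12(P_{j_l}Q_{k_l}+Q_{k_l}P_{j_l})\Big]=d^{-2n}\quad\text{for all strings }j,k.\tag{9}$$

For qubits, the inequality was conjectured by Cirac and Gisin and addressed by Wang [18]. The new part is the description of the equality cases.

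For $d=2$, Eq. (9) says that every nontrivial product of $\mathbb 1,\sigma_x,\sigma_z$ has zero mean. The state $(\mathbb 1+\sigma_y\otimes\sigma_z)/4$ thus gives an optimal attack that is not a mixture of products of the attacks in Corollary 1. For a Fourier pair of odd order, (9) forces $\sigma=\mathbb 1/d^n$. The only optimal coherent attack is then the product of cloners.

## V. Proofs and calculations

### A. A scalar lemma

For a unit vector $c\in\mathbb R^d$ with nonnegative entries, put
$$\delta(c)=1-\frac1d\Big(\sum_jc_j\Big)^2,\qquad h(c)=\ln d+\sum_jc_j^2\ln c_j^2 .$$
Call $c$ *peaked* if it is a permutation of $(a,b,\dots,b)$ with $a\ge b$. If such a vector has $\delta(c)=D$, then
$$a+(d-1)b=\sqrt{d(1-D)},\qquad a-b=\sqrt{dD/(d-1)} .$$
Hence $a^2=\gamma(D)$ and $h(c)=\iota(D)$. For $D=\hat D_X$, the vector is proportional to the list of eigenvalues of some $C_j$.

The inequalities below are known [13–15]. We include a proof because we need their equality cases.

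**Lemma 1.**

(a) *We have $\max_jc_j^2\le\gamma(\delta(c))$ and $h(c)\le\iota(\delta(c))$. Each is an equality exactly when $c$ is peaked.*

(b) *On $[0,1-1/d]$, the functions $\gamma$ and $I^\star$ are concave and strictly increasing. The function $\gamma$ is strictly concave there, and $I^\star$ is strictly concave on $[D_c,1-1/d]$. Moreover $\iota<I^\star$ on $(0,D_c)$.*

*Proof.* (a) Let $c_1$ be the largest entry. The Cauchy–Schwarz inequality gives
$$\sum_jc_j\le c_1+\sqrt{(d-1)(1-c_1^2)},$$
with equality exactly when $c$ is peaked. The right side decreases strictly for $c_1\ge1/\sqrt d$. This proves the first claim.

For the second claim we use the standard equal-variable argument. For $d=2$ every vector is peaked. For $d\ge3$, let $c$ maximize $h$ at fixed $\delta$, and suppose that it has entries $y_1\ge y_2>y_3$.

For small $\varepsilon>0$, the polynomial $\prod_i(y-y_i)-\varepsilon$ has three distinct positive roots $y_i(\varepsilon)$. Their sum and their sum of squares do not depend on $\varepsilon$, and $dy_i/d\varepsilon=1/\prod_{l\ne i}(y_i-y_l)$. Put $\varphi(y)=y^2\ln y^2$. Then $\frac d{d\varepsilon}\sum_i\varphi(y_i)$ is the second divided difference of $\varphi'$ at the roots. It is positive, because $\varphi'''(y)=4/y>0$.

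This contradicts maximality. So in every triple of entries the two smallest are equal, and $c$ is peaked.

(b) The claims about $\gamma$ follow from
$$d\,\gamma(D)=1+(d-2)D+2\sqrt{(d-1)D(1-D)} .$$
For $\iota$, use the parameter $r=a/b\ge1$. Then
$$D=\frac{(d-1)(r-1)^2}{d(r^2+d-1)},\qquad \iota'(D)=\frac{2d\,r\ln r}{(r-1)(r+d-1)}>0,$$
and $D$ increases with $r$. Furthermore,
$$r\frac{d}{dr}\ln\iota'=\Big[\frac1{\ln r}-\frac1{r-1}\Big]-\frac r{r+d-1}.$$
The bracket decreases strictly from $1/2$, since $\ln r<(r-1)/\sqrt r$. The last fraction increases, and equals $1/2$ at $r=d-1$.

For $d=2$ it follows that $\iota$ is strictly concave. For $d\ge3$, it is first convex and then strictly concave, with the inflection at some $r<d-1$. At $r=d-1$ we have $D=D_c$ and
$$\iota'(D_c)=\frac{\iota(D_c)}{D_c}=\frac{d\ln(d-1)}{d-2}.$$
The tangent at $D_c$ therefore passes through the origin and lies strictly above $\iota$ on $(0,D_c)$. ∎

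### B. Proving the bounds and the necessary and sufficient condition

A rank-one measurement $\{|m_\lambda\rangle\langle m_\lambda|\}$ on the probe gives Kraus operators $K_\lambda=\langle m_\lambda|V$ of $\mathcal N$. Every Kraus representation arises in this way. We discard zero operators.

Write $K_\lambda=\sum_{k,j}(v_{\lambda j})_kQ_kP_j$ with $v_{\lambda j}\in\mathbb C^d$. For a symbol sent in $Z$, we have $\Pr(j,\lambda)=\|v_{\lambda j}\|^2/d^2$. Put $c_{\lambda j}=\sqrt{\Pr(j|\lambda)}$. Since $\langle x_k|K_\lambda|x_k\rangle=\frac1d\sum_j(v_{\lambda j})_k$, the triangle inequality gives
$$1-D_X=\frac1{d^3}\sum_\lambda\Big\|\sum_jv_{\lambda j}\Big\|^2\le1-\sum_\lambda\Pr(\lambda)\,\delta(c_\lambda).\tag{10}$$
Equality holds exactly when $v_{\lambda j}=c_{\lambda j}v_\lambda$ for some vectors $v_\lambda$.

By Lemma 1, Eve's information satisfies
$$\sum_\lambda\Pr(\lambda)h(c_\lambda)\le\sum_\lambda\Pr(\lambda)I^\star(\delta(c_\lambda))\le I^\star\Big(\sum_\lambda\Pr(\lambda)\delta(c_\lambda)\Big)\le I^\star(D_X).\tag{11}$$
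The same chain with $\max_jc_{\lambda j}^2$ and $\gamma$ bounds her guessing probability. This proves the inequalities in Theorem 1.

**Proof of Theorem 2.** By Lemma 1, a measurement attains the bound exactly when the following hold:

- Eq. (10) is an equality.
- Every $c_\lambda$ is peaked with $\delta(c_\lambda)=\hat D_X$ or, if $t_X<1$, is uniform.

When (10) is an equality,
$$K_\lambda=\Big(\sum_k(v_\lambda)_kQ_k\Big)\Big(\sum_jc_{\lambda j}P_j\Big).$$
So the two requirements say that each $K_\lambda$ lies in some $\mathcal XC_j$ or, if $t_X<1$, in $\mathcal X$. This proves 1 ⇔ 2.

We record a by-product. If all Kraus operators of a channel lie in these spaces, its error rate in $X$ is
$$\hat D_X\times\big(\text{total probability of the operators in the spaces }\mathcal XC_j\big).\tag{12}$$

Next, $\mathcal C_X(Q_kP_j)=Q_kC_j$. Hence $\mathcal C_X$ maps $\mathcal XP_j$ onto $\mathcal XC_j$, and it maps $\mathcal X$ onto itself. Also
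$$\mathcal C_X^{-1}(V)=\sum_{k,j}Q_kP_j\otimes|w_{kj}\rangle .$$
Kraus representations of $\mathcal N$ therefore correspond to decompositions $\Gamma=\sum_\lambda\omega_\lambda\omega_\lambda^\dagger$ of the block matrix $\Gamma=(\Gamma^{jj'})$, where $\omega_\lambda$ is the coefficient array of $\mathcal C_X^{-1}(K_\lambda)$.

The array of an operator in $\mathcal XP_j$ is supported on a single value of $j$. The array of an operator in $\mathcal X$ is independent of $j$. So condition 2 holds exactly when
$$\Gamma^{jj'}=\delta_{jj'}R_j+G$$
with $R_j\geq 0$ and $G\ge0$, and with $G=0$ if $t_X=1$. This is condition 3. ∎

**Attainability in Theorem 1.** Let $\mathcal E_Z=(1-s)\,\mathrm{id}+s\Delta_Z$ with $s=dD_X/(d-1)$. Define $\mathcal E_X$ in the same way from $\Delta_X$ and $D_Z$. These channels commute, and their product has error rates $D_X$ and $D_Z$. For either choice of $\hat D_X$,
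$$\mathcal E_Z(\rho)=s\sum_jC_j\rho C_j+(1-t_X)\rho .$$
The Kraus operators of $\mathcal E_X$ lie in $\mathcal X$, so $\mathcal E_X\mathcal E_Z$ satisfies condition 2. Writing the product in the other order gives optimality in $X$. ∎

### C. Solving the conditions in both bases

We prove Theorem 4 first. Write $\mathcal N=\mathcal C[\Theta]$.

**Step 1: two forms of $\Theta$.** The space $\mathcal XP_j$ consists of all operators $|\phi\rangle\langle z_j|$. The map $\mathcal C_Z$ preserves this space and also preserves $\mathcal X$. Hence $\mathcal C$ maps $\mathcal XP_j$ onto $\mathcal XC_j$, and $\mathcal X$ onto itself.

By Theorem 2 applied in both bases, the attack is optimal exactly when
$$\begin{aligned}\Theta(\rho)&=\sum_j\operatorname{tr}(P_j\rho)A_j+\sum_{k,k'}G_{kk'}Q_k\rho Q_{k'}\\&=\sum_k\operatorname{tr}(Q_k\rho)B_k+\sum_{j,j'}H_{jj'}P_j\rho P_{j'}\end{aligned}\tag{13}$$
for some positive semidefinite $A_j,B_k,G,H$. Here $G=0$ if $t_X=1$, and $H=0$ if $t_Z=1$.

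**Step 2: comparing the two forms.** Put $\bar B=\frac1d\sum_kB_k$. Taking $\rho=P_j$ in (13) gives
$$A_j=\bar B+H_{jj}P_j-\sum_{k,k'}G_{kk'}Q_kP_jQ_{k'}.\tag{14}$$
Now fix $k\ne k'$, take $\rho=|x_k\rangle\langle x_{k'}|$, and evaluate $\langle x_k|\cdot|x_{k'}\rangle$ on both forms. Insert (14). The term with $\bar B$ vanishes, because $\sum_j\langle x_{k'}|P_j|x_k\rangle=0$. Using $|\langle x_k|P_j|x_{k'}\rangle|^2=d^{-2}$, we obtain
$$\frac{\operatorname{tr}H-d\,G_{kk'}}{d^2}+G_{kk'}=\frac1{d^2}\sum_{j,j'}H_{jj'} .$$
Thus every off-diagonal entry of $G$ equals the mean $g$ of the off-diagonal entries of $H$. This mean is real. By symmetry, every off-diagonal entry of $H$ also equals $g$.

Write $G=gJ+\operatorname{diag}\beta$ and $H=gJ+\operatorname{diag}\alpha$. Equation (14) becomes
$$A_j=S+\alpha_jP_j,\qquad S=\bar B-\frac1d\sum_k\beta_kQ_k .$$
So $\Theta$ has the form (7), with coefficients still to be determined. Comparing with the second form gives $B_k=S+\beta_kQ_k$. The positivity requirements are exactly (8). Conversely, a map of the form (7) that satisfies (8) has both forms in (13).

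**Step 3: trace preservation.** We compute $\mathcal N^\dagger(\mathbb 1)$, which is linear in $\Theta$. Let $L(S)$ be the contribution of the term $(\operatorname{tr}\rho)S$.

By linearity, take $S=|\phi\rangle\langle\phi|$, with Kraus operators $T_i=|\phi\rangle\langle i|$. Put $q_{jk}=\operatorname{tr}(SP_jQ_k)$. For $\Delta=\Delta_X$ or $\Delta_Z$, summing over $i$ gives
$$\begin{gathered}
\sum T_i^\dagger T_i=\sum|\operatorname{tr}T_i|^2\,\mathbb 1=(\operatorname{tr}S)\mathbb 1,\\
\sum T_i^\dagger\Delta(T_i)=\sum\Delta(T_i)^\dagger\Delta(T_i)=\sum(\operatorname{tr}T_i)\Delta(T_i)^\dagger=\Delta(S),\\
\sum(\operatorname{tr}T_i)T_i^\dagger=S=d\sum_{j,k}q_{jk}Q_kP_j,\qquad \sum\Delta_X(T_i)^\dagger\Delta_Z(T_i)=\sum_{j,k}\overline{q_{jk}}\,Q_kP_j .
\end{gathered}$$
Expanding $\sum_i\mathcal C(T_i)^\dagger\mathcal C(T_i)$ then yields
$$\begin{aligned}L(S)={}&\Big(1+\frac{\mu_X^2\mu_Z^2}{d^2}\Big)(\operatorname{tr}S)\mathbb 1+\Big(2\mu_X+\mu_X^2+\frac{2\mu_X^2\mu_Z}d\Big)\Delta_X(S)\\&+\Big(2\mu_Z+\mu_Z^2+\frac{2\mu_Z^2\mu_X}d\Big)\Delta_Z(S)+2\mu_X\mu_Z\,\mathcal J(S),\end{aligned}$$
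where
$$\mathcal J(S)=\sum_{j,k}(\operatorname{Re}q_{jk})(P_jQ_k+Q_kP_j).$$

On Hermitian operators, $\mathcal J$ is self-adjoint and positive semidefinite, with kernel $\mathcal K$. It acts as the scalar $2/d$ on $\mathcal Z+\mathcal X$. It therefore preserves the orthogonal complement of $\mathcal Z+\mathcal X$, and this complement contains $\mathcal K$.

Decompose $S=(\operatorname{tr}S/d)\mathbb 1+S_X+S_Z+S_\perp$. Here $S_X\in\mathcal X$ and $S_Z\in\mathcal Z$ are traceless, and $S_\perp$ lies in the complement. With $p=u_Xu_Z\operatorname{tr}S$,
$$L(S)=p\mathbb 1+\Big(1+\frac{2\mu_Z}d\Big)(\nu_X^2-1)S_X+\Big(1+\frac{2\mu_X}d\Big)(\nu_Z^2-1)S_Z+2\mu_X\mu_Z\mathcal J(S_\perp).\tag{15}$$

Let $\bar\alpha$ and $\bar\beta$ be the means of the $\alpha_j$ and the $\beta_k$. Since $\mathcal C(P_j)=\nu_ZC_j$, the $\alpha$ term of (7) contributes
$$\nu_Z^2\sum_j\alpha_jC_j^2=\nu_Z^2u_X\bar\alpha\,\mathbb 1+\nu_Z^2\Big(1+\frac{2\mu_X}d\Big)\sum_j(\alpha_j-\bar\alpha)P_j .$$
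The $\beta$ term is analogous, and the term $g\rho$ contributes $g\nu_X^2\nu_Z^2\mathbb 1$.

Comparing the four orthogonal components, $\mathcal N^\dagger(\mathbb 1)=\mathbb 1$ is equivalent to $S_\perp\in\mathcal K$ together with
$$\begin{gathered}\sum_j(\alpha_j-\bar\alpha)P_j=-(1-\nu_Z^{-2})S_Z,\qquad \sum_k(\beta_k-\bar\beta)Q_k=-(1-\nu_X^{-2})S_X,\\ p+\nu_Z^2u_X\bar\alpha+\nu_X^2u_Z\bar\beta+\nu_X^2\nu_Z^2g=1 .\end{gathered}\tag{16}$$

**Step 4: the error rates.** The Kraus operators that come from the $A_j$ have total probability $p+\nu_Z^2u_X\bar\alpha$. By (12) and its analogue for $Z$, the error rates are $D_X$ and $D_Z$ exactly when
$$p+\nu_Z^2u_X\bar\alpha=t_X,\qquad p+\nu_X^2u_Z\bar\beta=t_Z .$$
Together with (16), these equations are (6).

If $t_X=1$, the operators that come from $G$ have total probability zero. So $G=0$ holds automatically, and likewise $H=0$ if $t_Z=1$. This proves the characterization in both directions.

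**Step 5: the dimension.** The map $\Theta_S$ determines $g$ by its action on the complement of $\mathcal Z+\mathcal X$. It then determines $\alpha$ and $\beta$ by its action on traceless elements of $\mathcal Z$ and $\mathcal X$, and finally it determines $S$. So $S\mapsto\Theta_S$ is affine and injective.

Consider $S_0=t_Xt_Z\mathbb 1/(du_Xu_Z)$, and distinguish three cases.

- If both $t_B<1$, all inequalities in (8) are strict at $S_0$. The dimension is that of the Hermitian part of $\mathcal Z+\mathcal X+\mathcal K$, namely $2d-1+\kappa$.
- If only $t_X=1$, then $G=0$ amounts to $p=t_Z$ and $S_X=0$. The other inequalities are strict at $S_0$, so the dimension is $d-1+\kappa$. The case in which only $t_Z=1$ is symmetric.
- If both $t_B=1$, then also $S_Z=0$, and the dimension is $\kappa$. ∎

**Proof of Theorem 3.** Here $G=H=0$. Theorem 4 gives $\Theta(\rho)=(\operatorname{tr}\rho)\,\sigma/(u_Xu_Z)$, where $\sigma$ ranges over the admissible states. The Kraus rank of this map is $d\cdot\operatorname{rank}\sigma$.

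The map $\rho\mapsto(\operatorname{tr}\rho)\sigma$ has the dilation $T|\psi\rangle=|\Omega\rangle_{BE_2}|\psi\rangle_{E_1}$. Applying $\Delta_X$, $\Delta_Z$ or $\Delta_X\Delta_Z$ to the carrier indices of $T$ multiplies it on the left by $\sum Q_k\otimes Q_k$, $\sum P_j\otimes P_j$ or $\mathrm{SWAP}/d$, respectively. This gives (5).

Finally, $(P_j)_{E_1}T=TP_j$. The Kraus operators belonging to outcome $j$ on $E_1$ therefore lie in $\mathcal XC_j$, so this measurement attains the bound. The same argument applies in $X$. ∎

### D. Proving the corollaries

**Corollary 1.** The operators $P_jQ_k+Q_kP_j$ span $\{\mathbb 1,\sigma_x,\sigma_z\}$. So the admissible states are $(\mathbb 1+\tau\sigma_y)/2$ with $|\tau|\le1$.

For $\tau=\pm1$, the map $\rho\mapsto(\operatorname{tr}\rho)\sigma$ has Kraus operators $(\mathbb 1\pm\sigma_y)/2$ and $(\sigma_z\pm i\sigma_x)/2$. Applying $\mathcal C/\sqrt{u_Xu_Z}$ gives
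$$\sqrt{F_XF_Z}\,\mathbb 1\pm\sqrt{D_XD_Z}\,\sigma_y,\qquad \sqrt{D_XF_Z}\,\sigma_z\pm i\sqrt{F_XD_Z}\,\sigma_x .$$
These operators produce the stated Bloch map. Intermediate values of $\tau$ follow by linearity. ∎

**Corollary 2.** For a Fourier pair, $\mathcal X$ is spanned by the shifts $X_s$, and $\mathcal Z$ by the character operators $Z_\chi$. The products $X_sZ_\chi$ form an orthogonal basis, and
$$X_sZ_\chi+Z_\chi X_s=(1+\chi(s))X_sZ_\chi .$$
Hence $\mathcal K$ is the Hermitian part of the span of the products with $\chi(s)=-1$. Such pairs exist exactly when $d$ is even. For odd $d$, the only admissible state is $\mathbb 1/d$.

For real bases, the $Q_kP_j$ span the real matrices. So $\mathcal K$ consists of the purely imaginary Hermitian matrices, and $\sigma$ is admissible exactly when $\sigma+\bar\sigma=2\cdot\mathbb 1/d$. This forces $\operatorname{rank}\sigma\ge d/2$. Real unbiased bases require even $d$, and the state $(\mathbb 1+\sigma_y\otimes\mathbb 1_{d/2})/d$ has rank $d/2$. ∎

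**Corollary 3.** Suppose that $\sigma=|\phi\rangle\langle\phi|$ is admissible. Summing (4) over one index shows that $\phi$ is unbiased to both bases. The numbers
$$q_{jk}=\langle\phi|z_j\rangle\langle z_j|x_k\rangle\langle x_k|\phi\rangle$$
then have modulus $d^{-3/2}$ and real part $d^{-2}$. Hence
$$q_{jk}=\frac{1+i\,\epsilon_{jk}\sqrt{d-1}}{d^2},\qquad \epsilon_{jk}=\pm1 .$$
For $j\ne j'$, the sum $\sum_kq_{jk}\overline{q_{j'k}}$ is proportional to $\langle z_j|z_{j'}\rangle=0$. Taking its real part gives
$$d+(d-1)\sum_k\epsilon_{jk}\epsilon_{j'k}=0 .$$
So $d-1$ divides $d$, which forces $d=2$. For $d\ge3$ every admissible state thus has rank at least 2, and Theorem 3 gives the bound $2d$.

For a cloner, regard the second copy and the ancilla as the probe. By Theorem 1, the four fidelities (two copies, two bases) sum to at most $\sum_B[1-D_B+\gamma(D_B)]$.

Put $\sqrt{1-D}=\cos\theta$ and $1/\sqrt d=\cos\theta_0$. Then
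$$1-D+\gamma(D)=1+\cos\theta_0\cos(2\theta-\theta_0)$$
for $D\le1-1/d$, and the left side is smaller still for larger $D$. The unique maximum is at $D=\frac12(1-1/\sqrt d)$.

The attack (5) attains this maximum, with $E_1$ as the second copy. Every optimal cloner is therefore optimal for guessing in both bases. Its probe has dimension at least $2d$, so it cannot consist of the second copy alone. ∎

### E. Proving the coherent case

Let $j$ and $k$ now be strings, and expand $K_\lambda$ in the tensor products $Q_kP_j$. Then $\Pr(j,\lambda)=\|v_{\lambda j}\|^2/d^{2n}$. Write $j_{-l}$ for the string without its $l$th entry. The error rate at position $l$ satisfies
$$1-D_X^{(l)}=d^{-2n-1}\sum_{\lambda,\,j_{-l}}\Big\|\sum_{j_l}v_{\lambda j}\Big\|^2 .$$
Hence (10) and (11) apply to the symbol $j_l$, with $(\lambda,j_{-l})$ as the outcome. The symbols are independent, so the chain rule gives
$$I(j;\lambda)=\sum_lI(j_l;\lambda,j_{<l})\le\sum_lI(j_l;\lambda,j_{-l})\le\sum_lI^\star(D_X^{(l)})\le nI^\star(D_X).$$

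Suppose that equality holds and $D_X\ge D_c$. Each of the three inequalities yields a constraint.

- The last forces $D^{(l)}_X=D_X$ for every $l$.
- The first makes $j_l$ independent of $j_{>l}$ given $(\lambda,j_{<l})$. By induction on $l$, the symbols are independent given $\lambda$.
- The middle one makes each factor of $c_\lambda$ peaked with $\delta=D_X$. It also makes $v_{\lambda j}$ and $v_{\lambda j'}$ positive multiples of each other whenever $j$ and $j'$ differ in one position.

All entries of $c_\lambda$ are positive, so the last property extends to all pairs of strings. Thus every $K_\lambda$ lies in a space $\mathcal X^{\otimes n}(C_{i_1}\otimes\dots\otimes C_{i_n})$. Conversely, Kraus operators of this form give error rate $D_X$ at every position and information $n\,\iota(D_X)$.

Write $\mathcal N=\mathcal C^{\otimes n}[\Theta]$. As in Step 1, equality in $Z$ means that $\Theta=\Theta\circ\Delta_Z^{\otimes n}$. Equality in $X$ means that $\Theta=\Theta\circ\Delta_X^{\otimes n}$. Together, these say that $\Theta(\rho)=(\operatorname{tr}\rho)S$ for some $S\ge0$.

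Trace preservation reads $L^{\otimes n}(S)=\mathbb 1$. By (15), $L$ is self-adjoint with kernel $\mathcal K$, and $L(\mathbb 1)=du_Xu_Z\mathbb 1$. Its range is therefore the span of the operators $P_jQ_k+Q_kP_j$. So the kernel of $L^{\otimes n}$ is the orthogonal complement of their tensor products.

It follows that $L^{\otimes n}(S)=\mathbb 1$ exactly when $\sigma=(u_Xu_Z)^nS$ satisfies (9). The dilation is obtained as in the proof of Theorem 3. ∎

## VI. Conclusion

We have determined the largest Shannon information that an attack on two MUBs can yield at a given error rate, and given a test on the probe states that decides whether an attack attains it. Solving this test in both bases gives every optimal individual attack, in every dimension and at every nontrivial error rate. From $D_c$ upwards, and at all error rates for qubits, the only freedom is a state with a uniform Margenau–Hill distribution. The same description extends to coherent attacks in that range.

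These results concern Eve's measured information on the raw key, for a lossless channel and uniform symbols. They do not address attacks in which she delays her measurement until after post-processing. Two questions remain open here: the equality cases for coherent attacks below $D_c$, and the smallest rank of an admissible state for a general pair of MUBs.

## References

[1] C. H. Bennett and G. Brassard, in *Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing*, Bangalore (1984), p. 175.

[2] C. A. Fuchs, N. Gisin, R. B. Griffiths, C.-S. Niu and A. Peres, Phys. Rev. A **56**, 1163 (1997).

[3] A. Acharyya and G. Paul, Phys. Rev. A **95**, 022326 (2017).

[4] A. Acharyya and G. Paul, arXiv:1712.04475.

[5] C.-S. Niu and R. B. Griffiths, Phys. Rev. A **60**, 2764 (1999).

[6] N. J. Cerf, M. Bourennane, A. Karlsson and N. Gisin, Phys. Rev. Lett. **88**, 127902 (2002).

[7] G. Chiribella, G. M. D'Ariano, P. Perinotti and N. J. Cerf, arXiv:quant-ph/0507130.

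[8] F. Caruso, H. Bechmann-Pasquinucci and C. Macchiavello, arXiv:quant-ph/0505146.

[9] D. Kaszlikowski, A. Gopinathan, Y. C. Liang, L. C. Kwek and B.-G. Englert, arXiv:quant-ph/0310144.

[10] T. Durt, J. Fiurášek and N. J. Cerf, arXiv:quant-ph/0412201.

[11] E. B. Davies, IEEE Trans. Inf. Theory **24**, 596 (1978).

[12] B.-G. Englert and J. Řeháček, J. Mod. Opt. **57**, 218 (2010).

[13] A. S. Holevo and A. V. Utkin, arXiv:2506.06700.

[14] B. M. Terhal and K. G. H. Vollbrecht, Phys. Rev. Lett. **85**, 2625 (2000); S.-M. Fei and X. Li-Jost, Phys. Rev. A **73**, 024302 (2006).

[15] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).

[16] H. Margenau and R. N. Hill, Prog. Theor. Phys. **26**, 722 (1961).

[17] C. Carmeli, T. Heinosaari and A. Toigo, arXiv:1111.3509.

[18] J. I. Cirac and N. Gisin, arXiv:quant-ph/9702002; X.-B. Wang, arXiv:quant-ph/0110089.
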